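\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\n}{\nabla}
\newcommand{\nB}{\nabla^{\mathrm{B}}}
\newcommand{\RB}{R^{\mathrm{B}}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of Bismut Einstein Metrics]{A Short Proof of the Rigidity of Bismut Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ye's theorem that a Bismut Einstein metric on a compact complex manifold is K\"ahler Einstein if its Einstein constant is non-zero, and Bismut Ricci flat otherwise.
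For the connection whose torsion is opposite to the Bismut torsion, the mean curvature of such a metric is $A+A^*$, where $A$ is a holomorphic and triangular endomorphism.
The maximum principle shows that $A$ is normal, hence diagonal, and both statements follow at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hermitian metric $\omega$ is pluriclosed if $\dd\db\omega=0$.
Streets and Tian \cite{ST10,ST13} proposed to deform such metrics by the pluriclosed flow $\dd_t\omega=-\rho^{1,1}$, where $\rho$ is the Ricci form of the Bismut connection.
The metrics that this flow only rescales play the role that K\"ahler Einstein metrics play for the K\"ahler-Ricci flow.
We use the terminology of \cite{Ye22} for them.

\begin{definition}
Let $\lambda\in\mathbb{R}$.
A \emph{Bismut Einstein metric} with Einstein constant $\lambda$ is a pluriclosed metric $\omega$ such that
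\begin{align*}
\rho^{1,1}=\lambda\omega.
\end{align*}
A metric is \emph{Bismut Ricci flat} if the whole form $\rho$ vanishes.
\end{definition}

When $\lambda\neq0$, the closed form $\rho/\lambda$ has positive $(1,1)$-part, that is, it is Hermitian-symplectic.
Streets and Tian \cite{ST10} asked whether a compact manifold carrying such a form can be non-K\"ahler, and Bismut Einstein metrics are a natural test case.
Surfaces were treated in \cite{ST10,St19}.
In all dimensions, Ye proved the following.

\begin{theorem}[Ye \cite{Ye22}]\label{thm-main}
Let $\omega$ be a Bismut Einstein metric with Einstein constant $\lambda$ on a compact complex manifold.

(a) If $\lambda\neq0$, then $\omega$ is K\"ahler Einstein.

(b) If $\lambda=0$, then $\omega$ is Bismut Ricci flat.
\end{theorem}

Part (a) was later extended to certain solitons in \cite{Ye23,LY24}.
The standard metric on a Hopf surface shows that the metric in (b) need not be K\"ahler.

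Ye works with the Chern connection.
He starts from two tensor identities, taken from \cite{ST10} and \cite{GJS}.
One expresses $\rho^{1,1}$ through the second Chern Ricci curvature and a quadratic torsion term, and the other expresses $\rho^{2,0}$ as the divergence of the torsion.
He deduces an eigenvalue equation for $\rho^{2,0}$ and then shows that $|\rho^{2,0}|^2$ is subharmonic.
The cases $\lambda\neq0$ and $\lambda=0$ are finished separately, the second by a further computation with the torsion.

The proof given here needs neither identity, no eigenvalue equation, and no separate argument for $\lambda=0$.
We use the metric connection whose torsion is opposite to that of the Bismut connection.
By the classical pair symmetry of Bismut, its mean curvature $K$ is the form $\rho$, viewed as an endomorphism of $T^{1,0}M\oplus T^{0,1}M$.
For a Bismut Einstein metric this reads
\begin{align*}
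K=A+A^*,\qquad
A=\begin{pmatrix}\lambda/2&0\\ N&-\lambda/2\end{pmatrix},
\end{align*}
where $N$ represents $\rho^{2,0}$.
The equation $d\rho=0$ says that $A$ is holomorphic.
The curvature term in the Bochner formula for $A$ is then $\tr([A,A^*]A^*)$, which is zero for every matrix.
Hence $A$ is parallel and commutes with $K$.
So $A$ is normal, and $N=0$.

The idea of applying the maximum principle to $|\rho^{2,0}|^2$ is Ye's, and our function $|A|^2$ is his up to an additive constant.
The interpretation of the opposite connection as the Chern connection of a holomorphic bundle with mean curvature $\rho$ is due to Bismut \cite{Bi89} and to Garcia-Fernandez, Jordan and Streets \cite{GJS}.
The Bochner technique for holomorphic sections is that of Kobayashi and Wu \cite{KW70}.
What we add is the splitting $K=A+A^*$ and the normality argument, which we have not seen elsewhere.
Beyond the basic properties of connections, the only result we quote is the strong maximum principle.

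The paper is arranged as follows.
Section \ref{sec-pre} introduces the two connections.
Section \ref{sec-bochner} contains the Bochner formula.
In Section \ref{sec-BE} we construct $A$ and prove Theorem \ref{thm-main}.
The appendix gives the short proof of the pair symmetry.

\section{Preliminary}\label{sec-pre}

Throughout, $(M^{2n},J,g)$ is a Hermitian manifold and $\omega=g(J\cdot,\cdot)$.
All tensors are extended complex multilinearly.
In holomorphic coordinates we write $\dd_p=\dd/\dd z^p$ and $\dd_{\bar q}=\dd/\dd\bar z^q$, and $(g^{\bar qp})$ is the inverse of the matrix $g(\dd_p,\dd_{\bar q})$.
Our curvature conventions are $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$.

\subsection{The Bismut connection}

The Bismut connection $\nB$ preserves $g$ and $J$, and is characterized among such connections by the requirement that its torsion
\begin{align*}
H(X,Y,Z)=g(H_XY,Z),\qquad H_XY=\nB_XY-\nB_YX-[X,Y],
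\end{align*}
be a $3$-form.
From $\nB\omega=0$ we get $d\omega=-H(J\cdot,\cdot,\cdot)-H(\cdot,J\cdot,\cdot)-H(\cdot,\cdot,J\cdot)$.
Comparing types gives the familiar formula
\begin{align}\label{eq-H}
H=\ii(\dd\omega-\db\omega).
\end{align}
In particular, $dH=0$ when $\omega$ is pluriclosed.

Let $\RB$ be the curvature of $\nB$.
The Bismut Ricci form is
\begin{align}\label{eq-rho}
\rho(X,Y)=\ii\,g^{\bar qp}\RB(X,Y,\dd_p,\dd_{\bar q}).
\end{align}
This is $\ii$ times the curvature of the unitary connection induced on $\det T^{1,0}M$, so $\rho$ is real and closed.

\subsection{The connection with opposite torsion}

Define a second connection by
\begin{align}\label{eq-opp}
\n_XY=\nB_XY-H_XY=\nB_YX+[X,Y],
\end{align}
and denote its curvature by $R$.
Since $H_X$ is skew-symmetric, $\n$ preserves $g$.
It need not preserve $J$.
We need two facts about $\n$, the first of which is proved in the appendix.

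\begin{lemma}[Bismut {\cite[Theorem 1.6]{Bi89}}]\label{lem-pair}
If $dH=0$, then
\begin{align*}
\RB(X,Y,Z,W)=R(Z,W,X,Y).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem-dbar}
Let $Z$ be a vector field of type $(0,1)$ and let $\sigma$ be a $(2,0)$-form.
Then
\begin{align*}
\n_Z\sigma=\iota_Z\db\sigma,\qquad \n_Z\omega=2\,\iota_Z\dd\omega.
\end{align*}
\end{lemma}

\begin{proof}
For every vector field $X$, the difference $\n_ZX-[Z,X]=\nB_XZ$ has type $(0,1)$, so it is annihilated by $\sigma$.
Hence $\n_Z\sigma$ is the Lie derivative $\mathcal{L}_Z\sigma$, which equals $\iota_Z\db\sigma$ by Cartan's formula.

Next, \eqref{eq-opp} and $\nB\omega=0$ give
\begin{align*}
(\n_Z\omega)(X,Y)=\omega(H_ZX,Y)+\omega(X,H_ZY)=-H(Z,X,JY)-H(Z,JX,Y).
\end{align*}
If $X$ and $Y$ have different types, the two terms cancel.
If both have type $(0,1)$, the two terms vanish by \eqref{eq-H}.
If both have type $(1,0)$, their sum is $-2\ii H(Z,X,Y)=2\,\dd\omega(Z,X,Y)$.
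This proves the second identity, since $\iota_Z\dd\omega$ has type $(2,0)$.
\end{proof}

\section{A Bochner Formula for Endomorphisms}\label{sec-bochner}

In this section $\n$ may be any metric connection, with curvature $R$, on a Hermitian vector bundle $E$ over $M$.
We write $\n_p=\n_{\dd_p}$ and $\n_{\bar q}=\n_{\dd_{\bar q}}$.

\begin{definition}
The \emph{mean curvature} of $\n$ is the endomorphism
\begin{align*}
K=g^{\bar qp}R(\dd_p,\dd_{\bar q})=g^{\bar qp}[\n_p,\n_{\bar q}]
\end{align*}
of $E$.
An endomorphism $A$ of $E$ is called \emph{holomorphic} if $\n_{\bar q}A=0$ for all $q$.
\end{definition}

On functions, $\Delta=g^{\bar qp}\dd_p\dd_{\bar q}$ is a real elliptic operator with no term of order zero.
By the strong maximum principle \cite[Theorem 3.5]{GT}, a smooth real function $f$ with $\Delta f\geq0$ on a compact manifold is locally constant.

\begin{prop}\label{prop-normal}
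Suppose that $M$ is compact and that $K=A+A^*$ for a holomorphic endomorphism $A$.
Then $A$ is normal, that is, $[A,A^*]=0$.
\end{prop}

\begin{proof}
Since $\n_{\bar q}A=0$, commuting derivatives gives
\begin{align}\label{eq-lapA}
g^{\bar qp}\n_{\bar q}\n_pA=-[K,A]=[A,A^*].
\end{align}
The connection is metric, so $\n_pA^*=(\n_{\bar p}A)^*=0$ and $\n_{\bar q}A^*=(\n_qA)^*$.
Therefore $|A|^2=\tr(AA^*)$ satisfies
\begin{align*}
\Delta|A|^2=g^{\bar qp}\dd_{\bar q}\tr\big((\n_pA)A^*\big)
=\tr\big([A,A^*]A^*\big)+g^{\bar qp}\tr\big((\n_pA)(\n_qA)^*\big).
\end{align*}
The first term on the right is zero by cyclicity of the trace, and the second is the squared norm $|\n A|^2$.
Thus $\Delta|A|^2=|\n A|^2\geq0$.
By the maximum principle $|A|^2$ is locally constant, and so $\n A=0$.
Now \eqref{eq-lapA} gives $[A,A^*]=0$.
\end{proof}

\section{Rigidity of Bismut Einstein Metrics}\label{sec-BE}

Let $\omega$ be Bismut Einstein with Einstein constant $\lambda$.
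We take $E=T^{1,0}M\oplus T^{0,1}M$, with the Hermitian metric $g(X,\overline{Y})$ and the connection $\n$ of \eqref{eq-opp}.
The two summands are orthogonal.

\subsection{The holomorphic half of the Ricci form}

Define a complex $2$-form $\alpha$ and an endomorphism $A$ of $E$ by
\begin{align*}
\alpha=\rho^{2,0}+\frac{\lambda}{2}\,\omega,\qquad g(AX,Y)=-\ii\,\alpha(X,Y).
\end{align*}
The Einstein equation says that $\rho=\alpha+\bar\alpha$.

\begin{prop}\label{prop-A}
The endomorphism $A$ is holomorphic, and $K=A+A^*$.
\end{prop}

\begin{proof}
For $Z$ of type $(0,1)$, Lemma \ref{lem-dbar} gives
\begin{align*}
\n_Z\alpha=\iota_Z\big(\db\rho^{2,0}+\lambda\,\dd\omega\big)=\iota_Z(d\rho)^{2,1}=0.
\end{align*}
As $\n g=0$, it follows that $A$ is holomorphic.

The adjoint of $A$ is given by $g(A^*X,Y)=\overline{g(A\overline{Y},\overline{X})}=-\ii\,\bar\alpha(X,Y)$.
Since $\omega$ is pluriclosed, Lemma \ref{lem-pair} and \eqref{eq-rho} yield
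\begin{align*}
g(KX,Y)=g^{\bar qp}\RB(X,Y,\dd_p,\dd_{\bar q})=-\ii\,\rho(X,Y)=g\big((A+A^*)X,Y\big).
\end{align*}
Hence $K=A+A^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
Define $N$ by $g(NX,Y)=-\ii\,\rho^{2,0}(X,Y)$.
It maps $T^{1,0}M$ into $T^{0,1}M$ and vanishes on $T^{0,1}M$.
With respect to the orthogonal splitting of $E$ we therefore have
\begin{align*}
A=-\frac{\ii\,\lambda}{2}J+N=\begin{pmatrix}\lambda/2&0\\ N&-\lambda/2\end{pmatrix}.
\end{align*}
By Propositions \ref{prop-normal} and \ref{prop-A}, $A^*A-AA^*=0$.
The upper left block of this equation is $N^*N=0$.
Hence $\rho^{2,0}=0$, and because $\rho$ is real we conclude that
\begin{align*}
\rho=\lambda\omega.
\end{align*}
For $\lambda=0$ this is (b).
For $\lambda\neq0$ it shows that $\omega$ is closed.
Then $\nB$ is the Levi-Civita connection and $\rho$ is the usual Ricci form, which gives (a).
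\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-pair}]
Let $D$ be the Levi-Civita connection and $R^D$ its curvature.
A metric connection is determined by its torsion, so $\nB_X=D_X+\frac12H_X$ and $\n_X=D_X-\frac12H_X$.
The curvature tensor of $D_X\pm\frac12H_X$, evaluated on $(X,Y,Z,W)$, is
\begin{align*}
&R^D(X,Y,Z,W)+\tfrac14\big(g(H_XZ,H_YW)-g(H_YZ,H_XW)\big)\\
&\qquad\pm\tfrac12\big((D_XH)(Y,Z,W)-(D_YH)(X,Z,W)\big).
\end{align*}
The first line is unchanged when the pairs $(X,Y)$ and $(Z,W)$ are exchanged.
Consequently
\begin{align*}
2\RB(X,Y,Z,W)-2R(Z,W,X,Y)
&=(D_XH)(Y,Z,W)-(D_YH)(X,Z,W)\\
&\quad+(D_ZH)(X,Y,W)-(D_WH)(X,Y,Z).
\end{align*}
The right hand side is $dH(X,Y,Z,W)$, which is zero by assumption.
\end{proof}

\end{document}
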